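\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\PP}{{\mathbb P}}
\begin{document}

\title{Solvable glassy polymer: the dynamical transition from microscopic moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A directed polymer of length $L$ moves by single-monomer Glauber dynamics among
random parallel ridges, on a substrate of width $W=\exp(\lambda L^{1/3})$.
Its dynamical phase diagram is proved without assuming a trap model.
The logarithm of the ergodic time is not extensive. It is asymptotic to
$\frac98\Gamma\mu^2L/\ln^2L$, where $\Gamma$ is the stiffness and $e^{-\mu}$
the fraction of ridge-free sites.

The logarithm of the distance explored at time $t$ is
$(2\kappa)^{-1}\int_0^{\ln t}N(x/L)\,dx$, where $N$ is the integrated density of
states and $\kappa$ the Lyapunov exponent. This law locates a sharp dynamical
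transition that precedes ergodicity.

After a temperature jump the polymer remembers its lane up to an explicit time.
The lane width then changes continuously on heating, and discontinuously on
sufficiently deep cooling.
\end{abstract}
\maketitle

On the time scale of an experiment the phase space of a glass falls apart into
components \cite{JP}. Solvable descriptions of this phenomenon usually replace the
components by traps and postulate the rates between them \cite{Bouchaud}. Whether
the motion of the particles produces those rates is a separate question, and its
answer decides when the system falls out of equilibrium.

Nieuwenhuizen \cite{N} introduced a model in which the question can be posed
precisely: a directed polymer among random parallel ridges. He found a static
transition resembling that of the Random Energy Model \cite{Derrida}. A related
static transition, for random walks among hard obstacles, was later established
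rigorously by Ben Arous, Molchanov and Ram\'{\i}rez \cite{BMR}. The dynamical phase
diagram of \cite{N} rests on a master equation between wide lanes, with equal
barriers proportional to the polymer length.

Flux-line theory suggests another mechanism. Nelson and Vinokur \cite{NV} argued
that a line hops between columnar pins by long double kinks. Marchetti and Vinokur
\cite{MV} argued that in one transverse dimension this motion is limited by rare
``breaks'', as is hopping conduction in wires \cite{KRR}. These arguments take the
hopping rates as input. The rigorous results on polymer dynamics closest to ours
concern non-random potentials \cite{CMT}.

Here we start from the moves of single monomers and prove matching bounds on the
motion, using kinks for one bound and breaks for the other. The four dynamical
regimes of \cite{N} survive, but their time scale and the law of transport are
different. The conclusions are stated below as Results 1--3: the ergodic time,
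the phase diagram, and the response to a temperature jump.

%------------------------------------------------------------------
\medskip
A polymer is a closed path $z(x)\in\{1,\dots,W\}$, $x\in{\mathbb Z}/L{\mathbb Z}$,
with steps $0,\pm1$, and $\ln W=\lambda L^{1/3}$. A non-flat step costs an energy
$J>0$ and a monomer at height $y$ costs $V(y)$. The $V(y)$, $y\in{\mathbb Z}$, are
independent. They equal $0$ with probability $e^{-\mu}\in(0,1)$ and
$V_1\in(0,\infty)$ otherwise (a ridge). A {\it lane} is a maximal ridge-free interval.
With $\beta=1/T$, $v_y=e^{-\beta V(y)}$ and $a=e^{-\beta J}/(1+2e^{-\beta J})$,
the symmetric transfer matrix, with the bulk free energy removed, is
\begin{equation}
\cT(y,y)=(1-2a)v_y,\qquad \cT(y,y+1)=a\sqrt{v_yv_{y+1}} .
\end{equation}
The weight $w$ of a path is the product of the entries along it. The weight of a
set of paths is the sum of their weights. The stiffness is $\Gamma=2\pi^2a$.

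We let $L\to\infty$ at fixed $0<T<\infty$. Positive constants independent of $L$
are written $c,C$, and $X\asymp Y$ means $cY\le X\le CY$. Integer parts of large
lengths are omitted. The symbols $\PP$ and $\langle\cdot\rangle$ refer to the
disorder, and $\Pr$ to all other randomness. ``Typically'' means with $\PP\to1$.
The small numbers $\epsilon$ and $\delta$ are sent to zero after $L\to\infty$, in
that order.

For an interval $I$ let $\cT_I$ be the restriction of $\cT$. Let $e^{-E_I}<1$ be its
largest eigenvalue and $n_I(E)$ the number of eigenvalues $\ge e^{-E}$. The polymers
inside $I$ have Gibbs measure $\pi_I=w/Z_I$, where
\begin{equation}\label{trace}
c\,e^{-LE_I}\le Z_I={\rm Tr}\,\cT_I^L\le |I|\,e^{-LE_I}.
\end{equation}
(For odd $L$ use ${\rm Tr}\,\cT_I^L\ge c\,{\rm Tr}\,\cT_I^{L-1}$.) Deleting one site
decouples an interval, so by interlacing $\langle n_I\rangle$ is superadditive in
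$|I|+1$. The integrated density of states $N(E)=\lim\langle n_I(E)\rangle/|I|$
therefore exists, and $\langle n_I(E)\rangle\le(|I|+1)N(E)$.

Low energies come from wide lanes. Estimates of the following kind are known
\cite{NL,BBW}; we derive the version needed for $\cT$. Define $\ell_E$ by
$1-e^{-E}=2a(1-\cos(\pi/\ell_E))$, so that $\ell_E=\sqrt{\Gamma/2E}+O(1)$.
For small $E$, summing over the widths $\ell$ of the lanes of $I$,
\begin{equation}\label{count}
\sum\Big\lfloor\frac{\ell+1}{\ell_E}\Big\rfloor\le n_I(E)\le
\sum\Big\lfloor\frac{\ell+C_0}{\ell_E}\Big\rfloor .
\end{equation}
The lower bound is interlacing after deletion of all ridges. For the upper bound
put $\phi=\sqrt v\,\psi$, extended by zero outside $I$. Then
\begin{equation}\label{form}
(\psi,(e^{-E}-\cT_I)\psi)=a\sum_y(\phi_{y+1}-\phi_y)^2+\sum_y(e^{-E}/v_y-1)\phi_y^2 .
\end{equation}
On a ridge the last coefficient exceeds $2a/K_0$ for some fixed integer $K_0$. Assign
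$a\phi_y^2/K_0$ to each adjacent lane. This is the gradient cost of continuing $\phi$
linearly to zero in $K_0$ steps. So (\ref{form}) is bounded below by positive ridge
terms plus a direct sum of ridge-free forms on intervals of $\ell+2K_0$ sites.
Counting their nonpositive eigenvalues gives (\ref{count}) with $C_0=2K_0+1$.
In particular, if the widest lane of $I$ has width $\ell$,
\begin{equation}\label{lif}
\sqrt{\Gamma/2E_I}=\ell+O(1),\qquad\mbox{and}\qquad
N(E)\asymp e^{-\mu\sqrt{\Gamma/2E}}\quad(E\to0).
\end{equation}

%------------------------------------------------------------------
\medskip
We first need the statics of a window of the substrate. As in \cite{N} put
$\ell_{max}=\mu^{-1}\ln W$ and $\gamma=(\Gamma\mu^2)^{1/3}/\lambda$, which increases
with $T$. A lane of width $s\ell_{max}$ has {\it reduced width} $s$. The {\it host} of
a polymer is the widest lane it touches (the lowest one in a tie, and of width zero
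if there is none). The polymer is {\it lodged at $s$} if its host has reduced width
within $\delta$ of $s$ and contains at least $(1-\delta)L$ monomers.

Summing (\ref{trace}) over the $O(L^2)$ possible ranges of a polymer and using
(\ref{lif}), we find for a lane $H$ of reduced width $s$
\begin{equation}\label{lane}
w({\rm host}=H)=W^{-\gamma^3/2s^2+o(1)} .
\end{equation}
This is uniform for $s$ in compact subsets of $(0,\infty)$. For a lane cut by a
wall only the upper bound is claimed.

Call $H$ {\it isolated} if no other lane of more than half its width $\ell$ lies
within distance $L$. In that case the polymers with more than $\delta L$ monomers
outside $H$ carry at most a fraction $W^{-\delta\gamma^3/2s^2+o(1)}$ of (\ref{lane}).
To see this, take $\ell_E=\ell+C_0+1$ and multiply $v_y$ by $e^E$ outside $H$.
In (\ref{form}) the host is then treated at energy $E$ and the other lanes at
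energy $2E$. Since $\ell_{2E}\sim\ell/\sqrt2$, the form is positive. The modified
weights thus sum to at most $L^Ce^{-LE}$, while each polymer in question has gained
a factor of at least $e^{\delta LE}$.

For $0<\sigma\le1$ define
\begin{equation}\label{g}
F(s)=s+\frac{\gamma^3}{2s^2},\qquad s^*=\min(\sigma,\gamma),\qquad
g(\sigma)=\sigma-F(s^*)=
\begin{cases}-\gamma^3/2\sigma^2,&\sigma\le\gamma,\\
\sigma-3\gamma/2,&\sigma\ge\gamma.\end{cases}
\end{equation}
Let $U\subset[1,W]$ be a non-random interval with
$W^{\sigma-\epsilon}\le|U|\le W^{\sigma+\epsilon}$. Outside an event of
$\PP\le W^{-c}$,
\begin{equation}\label{static}
Z_U=W^{g(\sigma)+O(\epsilon)},\qquad
w(z\subset U,\ z\mbox{ not lodged at }s^*)\le W^{g(\sigma)-c_\delta+O(\epsilon)},
\end{equation}
where $c_\delta>0$ does not depend on $\epsilon$.

Indeed, hosts with $s<s_0$ contribute at most $W^{1-\gamma^3/2s_0^2+o(1)}$, which is
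negligible for a small fixed $s_0$. By Markov's inequality, simultaneously for all
widths, at most $W^{\sigma+2\epsilon-s}$ lanes of reduced width $s$ meet $U$, and at
most $W^{\sigma+2\epsilon-3s/2}$ of them are not isolated. In particular none has
$s>\sigma+2\epsilon$. The upper bounds now follow from (\ref{lane}) and the estimate
for isolated lanes, because $s^*$ is the unique minimum of $F$ on $(0,\sigma]$. For
the lower bound, Chebyshev's inequality for disjoint trial intervals supplies at
least $W^{\sigma-s^*}$ lanes of reduced width $s^*-2\epsilon$. At $\sigma=1$,
eq.~(\ref{static}) is the free energy of \cite{N}, with its Kauzmann transition at
$\gamma=1$.

%------------------------------------------------------------------
\medskip
We turn to the motion. Each allowed move $z\to z'$ of one monomer by $\pm1$ occurs at
rate $\omega(w(z')/w(z))$. Here $\omega$ is any fixed positive nondecreasing function
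with $\omega(r)=r\omega(1/r)$. The Metropolis and Glauber rules are examples.
Let $P_t$ be the semigroup and
\begin{equation}
\cD(f)=\frac12\sum_{z\to z'}w(z)\,\omega\big(w(z')/w(z)\big)\,(f(z')-f(z))^2
\end{equation}
its unnormalized Dirichlet form. We use three standard facts \cite{Wilson,LP}.

First, a polymer started from $\pi_U$ has law at most $w/Z_U$ at all times, because
$w$ is stationary.

Second, the rate for raising a monomer increases with the heights of its neighbors,
and the rate for lowering it decreases. Using the same Poisson clocks and acceptance
variables for all initial conditions therefore preserves the order $z\le z'$.
Let $A(z)=\sum_xz(x)$. Two ordered polymers fail to have coalesced at time $t$ with
probability at most $P_tA(z')-P_tA(z)$.

Third, $P_tA$ is increasing and invariant under rotations $x\to x+1$. By the
spectral theorem and $Z_{[1,W]}\le W$,
\begin{equation}\label{smooth}
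\cD(P_tA)\le t^{-1}\sum_zw(z)A(z)^2\le L^2W^3/t .
\end{equation}

The cost of a kink is set by a Lyapunov exponent \cite{Sznitman}. Let $q_y$ be the
total weight of the paths on ${\mathbb Z}$ that start at $y$ and end on first reaching
$y+1$, and put
\begin{equation}
\kappa=-\langle\ln q_y\rangle>0 .
\end{equation}
Let $q_y^{(K)}$ count only paths of length at most $K$. Comparison with the free walk
gives $c\le q_y^{(K)}\le q_y\le1$ and $q_y-q_y^{(K)}\le C/\sqrt K$ for every potential.
We fix the scales
\begin{equation}
k=L^{1/10},\qquad m=L^{1/5},\qquad M=L^{9/10},\qquad
\Delta=\frac L{\ln^3L},\qquad E_*=\frac1{\sqrt{\ln L}} .
\end{equation}
Barriers will be computed up to $o(\Delta)$, so factors $e^{CM}$ and $W^C$ are
harmless. Typically, for all $I\subset[1,W]$ with $|I|\le L$,
\begin{equation}\label{lln}
\sum_{y\in I}\ln q_y=-\kappa|I|+O(M),\qquad n_I(E_*)\le2LN(E_*)+M .
\end{equation}
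For the proof replace $q_y$ by $q_y^{(m)}$, at a cost $O(L/\sqrt m)=O(M)$. Changing
one $V(y)$ then changes the sum by $O(m)$, and $n_I$ by at most $2$. The bounded
differences inequality \cite{McD} bounds the failure probability for each $I$ by
$Ce^{-cM^2/Lm^2}=Ce^{-cL^{2/5}}\ll1/LW$. From now on we assume (\ref{lln}).

The logarithmic time $\tau$ appropriate to this dynamics is defined by
\begin{equation}\label{clock}
\tau\ln W=\Phi(\ln t),\qquad \Phi(b)=\frac1{2\kappa}\int_0^bN(x/L)\,dx .
\end{equation}
We write $\ln t(\tau)=b(\tau)$ for the inverse relation. With
$\ell=\sqrt{\Gamma L/2b}$, eq.~(\ref{lif}) gives
$\Phi(b)\asymp L\ell^{-3}e^{-\mu\ell}$ and $\Phi'(b)\asymp e^{-\mu\ell}$.
Uniformly for $\tau$ in compact subsets of $(0,\infty)$ we therefore have
$\mu\ell=\frac23\ln L-3\ln\ln L+O(1)$, and
\begin{equation}\label{btau}
b(\tau)=\frac{9\,\Gamma\mu^2L}{8\,[\ln L-\frac92\ln\ln L+O(1)]^2},\qquad
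\frac{db}{d\tau}\asymp\Delta,\qquad N(b/L)=L^{-2/3+o(1)} .
\end{equation}
Thus a change of $b$ by $o(\Delta)$ changes $\tau$ by $o(1)$.

To connect $N$ with local events, call an interval $B$ of $m$ sites a {\it block}, and
let $\theta(E)=\PP(E_B\le E)$. Cover an interval $I$, from its lower end, by blocks
$B_0,B_1,\dots$ with overlaps of $k$ sites. Choose $\chi_j$ supported in $B_j$, with
$\sum\chi_j^2=1$ and increments $O(1/k)$, using a sine and a cosine on each overlap.
Then $\sum_j\chi_j(y)\chi_j(y+1)=1-O(k^{-2})$, which gives the IMS formula \cite{IMS}
$(\psi,\cT\psi)=\sum_j(\chi_j\psi,\cT\chi_j\psi)+O(k^{-2})\|\psi\|^2$.
By the min-max principle, for small $E$,
\begin{equation}\label{ims}
n_I(E)\le\sum_{B_j\cap I\ne\emptyset}n_{B_j}(E+C/k^2).
\end{equation}
By (\ref{count}), $n_B(E)\ge2$ requires two lanes of width at least $\ell_E-C_0$, or
one of width at least $2\ell_E-C_0$. This has probability at most $Cm^2N(E)^2$.
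Since $n_B\le m$, we obtain
\begin{equation}\label{theta}
(m-k)N(E-C/k^2)-Cm^3N(E)^2\le\theta(E)\le(m+1)N(E).
\end{equation}

%------------------------------------------------------------------
\medskip
We can now show what stops the polymer. Call $y$ a {\it break of height $b=b(\tau)$} if
\begin{equation}
LE_{[y,y+u]}+2\kappa u\ge b\qquad\mbox{for all }u\ge0 .
\end{equation}
At a break,
\begin{equation}\label{cut}
w(\min z=y)\le e^{-b+o(\Delta)} .
\end{equation}
To prove this, consider the polymers with range $I=[y,y+u]$. Split each at a visit to
either end of $I$. For $0\le E<E_I$ their weight is at most $Le^{-LE}G(E)^2$, where
\begin{equation}
G(E)=\sum_{n\ge0}e^{nE}\cT_I^n(y,y+u)
=\frac{e^{uE}\prod_{i=y}^{y+u-1}\cT(i,i+1)}{\det(1-e^E\cT_I)} .
\end{equation}
A decomposition into first passages and (\ref{lln}) give
$G(0)\le a^{-1}\prod_{i=y}^{y+u-1}q_i\le e^{-\kappa u+CM}$. This suffices if
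$2\kappa u\ge b-1$. Otherwise take $E=(b-2\kappa u-1)/L\le E_I-1/L$. Then
$u=O(L/\ln^2L)$, $E=O(\ln^{-2}L)$, and in terms of the eigenvalues $\Lambda$ of $\cT_I$
\begin{equation}
\frac{G(E)}{G(0)}=e^{uE}\prod_\Lambda\frac{1-\Lambda}{1-e^E\Lambda}
\le e^{uE}\,(2L)^{n_I(E_*)}\Big(1+\frac{CE}{E_*}\Big)^{u+1}=e^{o(\Delta)} .
\end{equation}
Here we used $N(E_*)\le C\exp(-c\ln^{1/4}L)$ and $uE/E_*=O(L/\ln^{7/2}L)$.
Summing over $u$ proves (\ref{cut}).

How frequent are breaks? Put $b'=b+CL/k^2=b+o(\Delta)$. By (\ref{ims}), $y$ is a break
if the overlapping blocks starting from $y$ satisfy $LE_{B_j}>b'-2\kappa j(m-k)$ for
all $j\ge0$. These events increase with $V$, so they are positively correlated
\cite{Harris}. By (\ref{theta}) their intersection has probability at least
\begin{equation}\label{pbreak}
\prod_{j\ge0}\Big[1-(m+1)N\Big(\frac{b'-2\kappa j(m-k)}L\Big)\Big]
=e^{-(1+o(1))\Phi(b')}=W^{-\tau+o(1)} .
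\end{equation}
The intersection depends only on $V$ in $[y,y+L)$. We deduce the following
confinement property.

{\it Fix $\tau,\epsilon>0$. Typically, from every initial condition, the polymer stays
up to time $t(\tau)$ in the interval of length $W^{\tau+\epsilon}$ centered at its
initial $z(0)$, except with probability $e^{-c\Delta}$.}

Indeed, by (\ref{pbreak}) and independence, typically every interval of length
$W^{\tau+\epsilon/2}$ in $[1,W]$ contains a break of height $b(\tau+\epsilon/3)$.
Likewise it contains a lane of width at least $cL^{1/3}$. Take two consecutive such
intervals just above the polymer; if there is no room, the wall confines it. Start a
second polymer from $\pi_U$, where $U$ is the lower interval, so that $Z_U\ge W^{-C}$.
Let $y$ be a break in the upper interval. By detailed balance, the expected number of
entries of the second polymer into $\{\min z=y\}$ is at most
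$CL\,t(\tau)\,w(\min z=y)/Z_U\le e^{-c\Delta}$. Without such an entry it stays below
$y+L$, and by monotonicity so does the first polymer. The same argument with a lane
and a break below the polymer gives the other side.

%------------------------------------------------------------------
\medskip
Next we show that nothing else stops the polymer. The tool is a comparison by
canonical paths \cite{JS}, in which length is carried along the chain as in
reptation \cite{dG}. Say that two polymers differ by a {\it splice} if, up to rotation,
one arises from the other by replacing at most two arcs by arcs with the same end
heights. All these arcs have length at most $M$, possibly zero. One arc may grow at
the expense of the other.

Let $z_0,\dots,z_r$, $r\le3L$, be random polymers such that successive ones differ by
a splice and each has law at most $Qw$. Then for rotation invariant $f$
\begin{equation}\label{splice}
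{\sf E}\,(f(z_0)-f(z_r))^2\le Q\,e^{CM}\cD(f),
\end{equation}
where ${\sf E}$ averages over the sequence.

To prove this we realize a splice $z\to z'$ by monomer moves. Two arcs with equal
lengths and ends are connected by $O(M^2)$ moves through their pointwise minimum:
one can always lower a highest monomer among those still above that minimum. Use this
to turn each old arc into a monotone piece followed by flat steps. Then carry the
required number of flat steps from one arc to the other, one at a time. This is
possible because $(y,y,y')\to(y,y',y')$ is a single move. Finally turn the two arcs
into the new ones.

The route has at most $L^C$ moves. Each polymer on it is $z$ with two short arcs
altered and at most one flat step inserted elsewhere. Its weight is thus at least
$e^{-CM}w(z)$, and it lies on the routes of at most $e^{CM}$ pairs. The
Cauchy--Schwarz inequality gives $\sum w(z)(f(z)-f(z'))^2\le e^{CM}\cD(f)$, summed
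over all splices. Since $\Pr(z_i=z,z_{i+1}=z')\le Qw(z)$, a second application of
Cauchy--Schwarz gives (\ref{splice}).

Now tile ${\mathbb Z}$ by disjoint blocks $B_j$, whose energies $E_j$ are independent.
For $b=b(\tau)$ define the {\it reach} of a block by
\begin{equation}
r_j=\min\Big(R,\Big\lfloor\frac{b-LE_j}{2\kappa m}\Big\rfloor\Big),\qquad
R=\frac L{m\ln^{5/2}L} .
\end{equation}
Blocks $i<j$ are {\it linked} if $j-i\le\min(r_i,r_j)$. We construct for each block a
probability measure $\nu_j$ on the polymers inside it, with the following property.
For linked blocks inside $[m,W]$ and rotation invariant $f$,
\begin{equation}\label{link}
(\nu_if-\nu_jf)^2\le e^{b+o(\Delta)}\cD(f).
\end{equation}

Let $\psi>0$ be the top eigenvector of $\cT_{B_j}$ and $h_j$ a site where it is
largest. Run the Markov chain with kernel $e^{E_j}\cT_{B_j}(y,y')\psi(y')/\psi(y)$
from $h_j$. From this one trajectory make loops $\rho_j(n)$ of every length $n$: follow
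it for $\max(n-m,0)$ steps, return monotonically to $h_j$, and stay there. Since
$\psi\le\psi(h_j)$, the law of $\rho_j(n)$ is at most $e^{nE_j+Cm}w$. The loops
$\rho_j(n)$ and $\rho_j(n')$ differ only in their last $m+|n-n'|$ steps. Let $\nu_j$ be
the law of $\rho_j(L)$.

For each $h_i\le y<h_j$ draw independently two first-passage paths from $y$ to $y+1$,
of length at most $K=\ln^2L$, with law $w/q_y^{(K)}$. The first is used upwards and
the second, reversed, downwards. Their total length is at most $2K(R+1)m=o(L)$.
We pass from $\rho_i(L)$ to $\rho_j(L)$ in three stages.
\begin{enumerate}
\item Grow a double kink from $h_i$ to $h_j$. At each step insert one pair of pieces
at its tip and shorten $\rho_i$ by the same length.
\item Shorten $\rho_i$ to length zero, one unit at a time, while $\rho_j$ grows at
the tip.
\item Remove the pairs of pieces, starting from the bottom, and lengthen $\rho_j$
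accordingly.
\end{enumerate}
Each step is a splice. An intermediate polymer can be divided into its loops, ascent
and descent in at most $L^C$ ways, and the division determines all the pieces present.
Its law is therefore at most $Qw$, with
\begin{equation}
Q=e^{L\max(E_i,E_j)+Cm}\prod_{y=h_i}^{h_j-1}\big(q_y^{(K)}\big)^{-2}
\le e^{L\max(E_i,E_j)+2\kappa m(j-i)+O(M+mR/\sqrt K)}\le e^{b+o(\Delta)} .
\end{equation}
Together with (\ref{splice}) this proves (\ref{link}).

Links are missing no more often than (\ref{pbreak}) requires:
\begin{equation}\label{gap}
\PP(\mbox{no link }(i,j)\mbox{ with }i\le0<j)\le W^{-\tau+o(1)} .
\end{equation}
On this event, for each $1\le r\le R$, the nearest blocks of reach at least $r$ on the
two sides are more than $r$ apart. So some stretch of $r$ consecutive blocks,
containing block $0$ or $1$, has all reaches below $r$. Use this for $r=ud$, with
$d=L^{7/10}$ and $1\le u\le R/d$. The stretches can be placed in at most
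$L^{R/d}=W^{o(1)}$ ways. Let $p_u=\PP(ud\le r_j<(u+1)d)$. These classes are disjoint,
and the $u$th stretch contains no block of class $u$. A given placement thus has
probability at most $\exp(-\sum_uud\,p_u)$. By (\ref{theta}),
\begin{align}
\sum_uud\,p_u&=d\sum_{u=1}^{\lfloor R/d\rfloor}\theta\Big(\frac{b-2\kappa mud}L\Big)
\ge\frac1{2\kappa m}\int_{b-2\kappa mR}^{b-2\kappa md}\theta(x/L)\,dx\nonumber\\
&\ge(1-k/m)\big[\Phi(b-o(\Delta))-\Phi(b-2\kappa mR)\big]-Cm^2N(b/L)\,\Phi(b).
\end{align}
Since $mR\gg\Delta$, eq.~(\ref{btau}) shows that $b-2\kappa mR<b(\tau')$ for every
fixed $\tau'>0$. Also $m^2N(b/L)\to0$. The last line is thus $(\tau-o(1))\ln W$, which
proves (\ref{gap}).

Suppose that blocks $j_-<j_+$ have the maximal reach $R$, and that every pair of
neighboring blocks between them is spanned by a link. Then a chain of links inside
$[j_-,j_+]$ joins them. First, a link that sticks out can be shortened to end at
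$j_\pm$. Next let $i$ be the highest block connected to $j_-$, and suppose $i<j_+$.
Some link $(u,u')$ has $u\le i<u'$, and $u$ is not connected to $j_-$. So $u$ lies
strictly inside a link $(l,l')$ of the component of $j_-$, with $l<u<l'<u'$. But then
$l'-u\le\min(r_{l'},r_u)$, so $u$ is linked to $l'$, a contradiction.

Add (\ref{link}) along this chain of at most $W$ links and use (\ref{smooth}).
If the links are defined at height $b(\tau')$ with $\tau'<\tau$, we find
\begin{equation}\label{chain}
|\nu_{j_+}P_tA-\nu_{j_-}P_tA|\le e^{-c\Delta}\qquad\mbox{for }t\ge t(\tau)/2 .
\end{equation}

This yields local equilibration. Let $\tau\le1$, and let $U$ be a non-random interval
of length $W^{\tau-\epsilon}$ at distance at least $2|U|$ from the walls. Take
$\tau'=\tau-\epsilon/2$. Call $U$ {\it open} if two conditions hold in its threefold
enlargement: all pairs of neighboring blocks are spanned by links, and each outer
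third contains a ridge-free block. Such a block has reach $R$. By (\ref{gap}), $U$ is
open with $\PP\ge1-W^{-c}$. All polymers in an open $U$ lie between the two ridge-free
blocks. By (\ref{chain}) they have all coalesced at time $t(\tau)$, except with
probability $e^{-c\Delta}$.

Let $U'$ be concentric with $U$ and of length $W^{\tau+\epsilon}$, cut off at the walls.
Consider any polymer started within distance $2L$ of the center. It stays in $U'$, and
it coalesces with a polymer started from $\pi_U$. Hence for every set ${\cal F}$ of
polymers
\begin{equation}\label{master}
\Pr(z_{t(\tau)}\in{\cal F})\le\frac{w(z\in{\cal F},\ z\subset U')}{Z_U}+e^{-c\Delta} .
\end{equation}
This inequality takes the place of the master equation of \cite{N}.

%------------------------------------------------------------------
\medskip
Let us now determine the ergodic time $t_{erg}$. It is the first time at which, from
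every initial condition, the law is within total variation distance $1/4$ of the
Gibbs measure.

\smallskip\noindent
{\bf Result 1.} {\it In $\PP$-probability, $\Phi(\ln t_{erg})/\ln W\to1$. Equivalently,}
\begin{equation}\label{erg}
\ln t_{erg}=b(1)+o\Big(\frac L{\ln^3L}\Big),\qquad\mbox{\it so that}\qquad
\ln t_{erg}\sim\frac98\,\Gamma\mu^2\frac L{\ln^2L} .
\end{equation}

For $\tau<1$ confinement makes the laws started at the two walls almost disjoint, so
$t_{erg}>t(\tau)$. For $\tau>1$ choose $1<\tau'<\tau$. By (\ref{gap}), typically all
neighboring blocks of the system are spanned by links at height $b=b(\tau')$.
It remains to treat the walls.

Let $S=[1,D]$ with $D=L^{4/5}$, and draw $z,z'$ independently from $\pi_S$. For
$D\le x\le L-D$ let $z^x$ equal $z'$ on $[0,x-D]$ and $z$ on $[x,L-D]$. Fill the two
gaps by monotone steps followed by flat ones. The sequence $z,z^D,\dots,z^{L-D},z'$
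proceeds by splices. Since $\cT_S^n(y,y')\le e^{-nE_S}$, the law of $z^x$ is at most
$e^{CD}e^{-LE_S}w/Z_S^2$, and by (\ref{trace}) this is at most $e^{CD}w/Z_S$.
Applying (\ref{splice}) to the system $S$ gives, for rotation invariant $f$,
\begin{equation}\label{strip}
Z_S\,{\rm Var}_{\pi_S}f\le e^{CM}\cD_S(f),
\end{equation}
where $\cD_S\le\cD$ counts only the moves inside $S$.

Put $t=t(\tau)$ and $f=P_{t/2}A$. The polymer started from $z\equiv1$ lies above the
one confined to $S$. For the latter, rotation invariant functions relax at a rate of
at least $e^{-CM}$, and the initial state has $\pi_S\ge e^{-CL}$. Hence
$P_tA(z\equiv1)\ge\pi_Sf-e^{-c\Delta}$.

Typically some block $j_-$ inside $[m,D]$ contains $\frac3{4\mu}\ln L$ consecutive
ridge-free sites, because $4/5>3/4$. It has $LE_{j_-}\le(\frac{64}{81}+o(1))b$, so its
reach is $R$. From $\nu_{j_-}\le e^bw$, (\ref{strip}) and (\ref{smooth}) we get
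$(\nu_{j_-}f-\pi_Sf)^2\le e^{b+CM}\cD(f)\le e^{-c\Delta}$. The upper wall is treated in
the same way. Then (\ref{chain}) gives $P_tA(z\equiv W)-P_tA(z\equiv1)\le e^{-c\Delta}$,
so all initial conditions coalesce. This proves Result~1. It also shows that
(\ref{master}) holds for $\tau>1$ with $U=U'=[1,W]$.

The inverse spectral gap differs from $t_{erg}$ by a factor of at most $CL$ \cite{LP},
so it too obeys (\ref{erg}). In \cite{N} the logarithm of the ergodic time is
proportional to $L$. The local dynamics is therefore faster by a factor exponential
in $L$.

%------------------------------------------------------------------
\medskip
The whole phase diagram follows. Define the dynamical complexity ${\cal I}(t)$ as the
logarithm of the least number of lanes that include the host with probability at
least $1/2$, at given disorder and initial condition.

\smallskip\noindent
{\bf Result 2.} {\it Start from any polymer with $z(0)=y_0$, where $y_0$ is non-random
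and $y_0/W$ stays away from $0$ and $1$. Fix $\tau>0$ and $\delta>0$. With probability
tending to one, the polymer at time $t=t(\tau)$ is lodged at}
\begin{equation}
s=\min(\tau,\gamma,1).
\end{equation}
{\it Moreover, in probability,}
\begin{equation}\label{phase}
\frac{\ln|z_t(0)-y_0|}{\ln W}\to\min(\tau,1),\qquad
\frac{{\cal I}(t)}{\ln W}\to\min(\tau,1)-s .
\end{equation}

Put $\sigma=\min(\tau,1)$. Inserting (\ref{static}) for $U$ and $U'$ into (\ref{master})
shows that the polymer fails to be lodged with probability at most
$W^{-c_\delta+O(\epsilon)}$. Confinement bounds the displacement from above. The
probability to lie within $W^{\sigma-\delta}$ of $y_0$ is at most
$W^{g(\sigma-\delta)-g(\sigma)+O(\epsilon)}$, which vanishes because $g$ is strictly
increasing. Finally, at most $W^{\sigma-s+O(\delta+\epsilon)}$ lanes of reduced width
within $\delta$ of $s$ meet $U'$. Together they carry probability $1-o(1)$. By
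(\ref{lane}) and (\ref{master}) each carries at most
$W^{-(\sigma-s)+O(\delta+\epsilon)}$. This proves Result~2. Averaging over $y_0$
covers the uniform initial distribution of \cite{N}.

With the labels of \cite{N}, the four regimes are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
\ regime\ &condition&\ reduced width\ &\ ${\cal I}/\ln W$\ &\ ergodic\ \\ \hline
A&\ $\tau<\min(\gamma,1)$\ &$\tau$&$0$&no\\
B&$\gamma<\tau<1$&$\gamma$&$\tau-\gamma$&no\\
C&$\gamma<1<\tau$&$\gamma$&$1-\gamma$&yes\\
D&$\gamma>1,\ \tau>1$&$1$&$0$&yes
\end{tabular}
\end{center}
Below the Kauzmann temperature the dynamical transition from A to B takes place at
$\Phi(\ln t)=\gamma\ln W$. There the lane width stops growing and the complexity starts
to grow. In $\ln t$ it precedes ergodicity by an amount of order $L/\ln^3L$, which is
why the barriers were needed to that precision. The master equation of \cite{N} gives
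an interval of order $L^{1/3}$ instead. Its transport is diffusive, whereas here the
distance grows only by a power of $W$ while the time grows by $e^{c\Delta}$.

The freezing temperature can be tuned by the waiting time. Let
$\ln t=\frac98\Gamma(T_f)\mu^2L/\ln^2L$. By Result~1 the system is ergodic at every fixed
$T<T_f$. By confinement the polymer moves at most a distance $W^{o(1)}$ at every fixed
$T>T_f$. The barriers are entropic, so freezing occurs on heating, as in \cite{N}.

%------------------------------------------------------------------
\medskip
We finally treat a temperature jump. Starting as in Result~2, the system is kept at
$T_1$ for a time $t(\tau_1)$ and then at $T_2$ for a time $t(\tau_2)$, with
$\tau_1,\tau_2\in(0,1)$. Each time is defined by (\ref{clock}) at its own temperature.
Subscripts refer to the two temperatures. Put $s_1=\min(\tau_1,\gamma_1)$ and
\begin{equation}\label{tauc}
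\tau_c=\begin{cases}s_1,&s_1\le\gamma_2,\\[2pt]
\dfrac32\gamma_2-\dfrac{\gamma_2^3}{2s_1^2},&s_1>\gamma_2.\end{cases}
\end{equation}

\smallskip\noindent
{\bf Result 3.} {\it The following holds with probability tending to one. If
$\tau_2<\tau_c$, the polymer ends lodged in the very lane that was its host at the
jump. If $\tau_2>\tau_c$, it ends in another lane and is lodged at
$\min(\tau_2,\gamma_2)$.}
\smallskip

The difficulty is that the host $H$ at the jump depends on the disorder. We first
show that its surroundings are typical. Consider any property of the disorder around
an interval which has probability at most $W^{-c}$, given that the interval is a lane.
Up to probability $o(1)$, $H$ meets the window $U'$ of the first stage and has reduced
width $s_0\le s\le\tau_1+2\epsilon$. A given interval of that width is a lane with
$\PP\le W^{-s}$. If it is, then on the typical event (\ref{lane}) and (\ref{master})
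make it the host with probability at most
$W^{-\gamma_1^3/2s^2-g_1(\tau_1)+O(\epsilon)}$. So $H$ has the property with total
probability at most
\begin{equation}
o(1)+\sum_sW^{\tau_1-F_1(s)-g_1(\tau_1)-c+O(\epsilon)}\le o(1)+W^{-c+O(\epsilon)} .
\end{equation}
This vanishes, because the $\epsilon$ of the first stage can be chosen after $c$.

We may thus condition on a given interval $H$ being a lane, and discard events of
conditional probability $W^{-c}$. Center the windows $U,U'$ of the second stage at $H$.
Removing ridges preserves openness, and fixing the two ridges that border $H$ changes
probabilities by a bounded factor. So $U$ is open and (\ref{master}) applies, since
confinement holds for all initial conditions. No other lane of reduced width above
$s_0<s_1/4$ lies within distance $L$ of $H$, so $H$ is isolated. The lane counts that
gave (\ref{static}) hold for the other lanes.

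In both windows, the polymers hosted by $H$ therefore weigh
$W^{-\gamma_2^3/2s_1^2+O(\delta)}$, and the others weigh $W^{g_2(\tau_2)+O(\epsilon)}$.
In each class the polymers that are not lodged are suppressed by a power of $W$.
By (\ref{master}) the heavier class is occupied. The function $g_2$ is strictly
increasing, and $g_2(\tau_c)=-\gamma_2^3/2s_1^2$ has the solution (\ref{tauc}).
This proves Result~3.

Heating and cooling thus act differently. On heating $s_1\le\gamma_1<\gamma_2$, so the
memory is lost at $\tau_c=s_1$ and the width resumes its growth continuously. On cooling
to $\gamma_2<s_1$ one has $\gamma_2<\tau_c<s_1$, and the reduced width jumps from $s_1$
down to $\gamma_2$. The polymer then gives up its lane for many narrower ones, before it
has found any lane as wide as its own.

The resulting picture of phase space is that of windows of size $W^{\tau+o(1)}$,
separated by breaks and merging as time proceeds. Two very different lane widths are
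involved. Lanes of width of order $L^{1/3}$ hold the polymer, while the absence of
lanes of width $\frac2{3\mu}\ln L$ sets the time scale.

Our statements concern exponents in the limit $L\to\infty$, and (\ref{btau}) shows that
the leading form of $\ln t_{erg}$ is approached only logarithmically. We have not
treated prefactors, continuous temperature ramps, or more than one transverse
dimension, where a polymer can go around a break.

\end{document}
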